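\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Lbb}{{\mathbb{L}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\ocaM}{{\overline{\mathcal M}}}
\newcommand{\sect}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand{\qede}{\hfill $\lrcorner$}

\title{Log concavity of the Grothendieck classes of $T_{d,n}$ and $\mathbb P^d[n]$}
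\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi, Chen and Marcolli proved that the Betti numbers of $\overline{\mathcal M}_{0,n}$
are asymptotically ultra-log-concave, and B\'erczi and Kiem proved that its Poincar\'e
polynomial is real-rooted. We extend these results from points on a line to points in
any dimension~$d$. For all $d$ and $n$, the even Betti numbers of the
Chen--Gibney--Krashen space $T_{d,n}$ and of the Fulton--MacPherson space
$\mathbb P^d[n]$ are log-concave. Along every arithmetic progression of difference at
least~$d$ they are the coefficients of a real-rooted polynomial, hence ultra-log-concave.
Log-concavity holds coefficientwise for a refinement that records all boundary strata.

We also show that Fulton--MacPherson compactification does not preserve log-concavity
in general: if $X$ has no odd cohomology and its second Betti number exceeds an absolute
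constant, then log-concavity fails for some $X[n]$.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{sec:intro}

Let $Y$ be a connected smooth complex projective variety with no odd rational cohomology,
and write
\[
P_Y(q)=\sum_k a_k(Y)\,q^k,\qquad a_k(Y)=\rk H^{2k}(Y).
\]
If the Grothendieck class of $Y$ is a polynomial in $\Lbb=[\Abb^1]$, that polynomial is
$P_Y(\Lbb)$. Hard Lefschetz makes the sequence $a_k(Y)$ unimodal. We call $Y$
\emph{log-concave} if it satisfies the stronger inequalities
$a_k(Y)^2\ge a_{k-1}(Y)\,a_{k+1}(Y)$. Recall that a sequence $c_0,\dots,c_N$ is
\emph{ultra-log-concave} if $c_k/\binom Nk$ is log-concave. By Newton's inequalities, this
holds when $\sum c_kt^k$ has only real zeros (\cite[Theorem~2]{Sta}).

Our starting point is the main theorem of Aluffi, Chen and Marcolli
(\cite[Theorem~1.1]{ACM}): for each fixed $k$, the Betti numbers of the moduli space
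$\ocaM_{0,n}$ satisfy the $k$-th ultra-log-concavity inequality once $n$ is large. The
range of $k$ was enlarged by Nascimento~\cite{Nas}, and the middle degrees were treated by
Choi and Kiem~\cite{CK1}. B\'erczi and Kiem then proved the conjecture of~\cite{ACM} that
$P_Y$ has only real zeros for $Y=\ocaM_{0,n}$, and obtained the same conclusion for
$Y=\Pbb^1[n]$ (\cite[Theorems~1.1 and~5.1]{BK1}). Asymptotic results for configurations on
a curve of any genus are in~\cite{CK2}.

All these results concern points on curves. Here we consider the corresponding spaces in
arbitrary dimension~$d$. The first is the space $T_{d,n}$ of Chen, Gibney and
Krashen~\cite{CGK}. It compactifies the configurations of $n$ distinct points of $\Abb^d$
modulo translation and homothety, and
\[
T_{1,n}\cong\ocaM_{0,n+1}.
\]
The second is the Fulton--MacPherson compactification $\Pbb^d[n]$ of the space of $n$
distinct points of $\Pbb^d$, see~\cite{FM}. Here are some of the polynomials $P_Y$:
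\[
\begin{array}{c|l}
T_{2,3} & 1+4q+4q^2+q^3\\
T_{2,4} & 1+11q+30q^2+30q^3+11q^4+q^5\\
T_{3,3} & 1+4q+7q^2+7q^3+4q^4+q^5\\
T_{3,4} & 1+11q+36q^2+70q^3+85q^4+70q^5+36q^6+11q^7+q^8\\
\Pbb^2[2] & 1+3q+4q^2+3q^3+q^4\\
\Pbb^2[3] & 1+7q+17q^2+22q^3+17q^4+7q^5+q^6
\end{array}
\]

The statements known for $d=1$ do not carry over verbatim. Ultra-log-concavity fails for
$T_{3,3}$ and for $\Pbb^2[2]$. The polynomials of $T_{d,n}$ and $\Pbb^d[n]$ are divisible by
those of $\Pbb^{d-1}$ and $\Pbb^d$, so they are never real-rooted for $d\ge3$ and $d\ge2$,
respectively. We prove that log-concavity nevertheless always holds, and in a refined form.

The boundary of each of these spaces $Y$ is a simple normal crossing divisor. Let $Z$ run
over its closed strata, including $Y$ itself, and set
\[
B_Y(q,x)=\sum_Z P_Z(q)\,x^{\codim Z}=\sum_k B_k(x)\,q^k .
\]
Thus $B_k(0)=a_k(Y)$.

\begin{theorem}\label{thm:main}
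Let $d\ge1$, and let $Y$ be $T_{d,n}$ with $n\ge2$ or $\Pbb^d[n]$ with $n\ge1$. Then $Y$ is
log-concave. In fact, for all $i\ge j$ the polynomial
\[
B_i(x)B_j(x)-B_{i+1}(x)B_{j-1}(x)
\]
has nonnegative coefficients.
\end{theorem}

The coefficientwise statement appears to be new even for $\ocaM_{0,n}$. Real-rootedness and
ultra-log-concavity are recovered when the Betti numbers are read in steps of length at
least~$d$.

\begin{theorem}\label{thm:sections}
Let $Y$ be as in Theorem~\ref{thm:main}, and let $d\le m\le\dim Y$. For $0\le r<m$, the
polynomial
\begin{equation}\label{eq:section}
\sum_{j\ge0}a_{r+mj}(Y)\,t^j
\end{equation}
has only real zeros; in particular, its coefficients are ultra-log-concave. These $m$
polynomials interlace: there are real numbers $0>t_0\ge t_1\ge\cdots\ge t_{\dim Y-m}$ such
that the zeros of~\eqref{eq:section}, with multiplicity, are the $t_k$ with
$k\equiv r\pmod m$.
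\end{theorem}

The case $m=d=1$, which contains the theorem of~\cite{ACM}, is the result of B\'erczi and
Kiem quoted above, and we do not reprove it. All other cases are proved here. Some lower
bound on $m$ is needed, since the conclusion fails for $T_{d,2}=\Pbb^{d-1}$ when $m<d/2$.
For products $(1+q+\cdots+q^{m-1})^Nh(q)$, interlacing results of this kind were obtained by
Jochemko~\cite{Joc} and Zhang~\cite{Zha}.

In view of Theorem~\ref{thm:main}, one may expect that $X[n]$ is log-concave whenever $X$
is. This is false.

\begin{theorem}\label{thm:neg}
There is an absolute constant $b_0$ with the following property. If $X$ is a connected
smooth projective variety with no odd cohomology and $\rk H^2(X)\ge b_0$, then $X[n]$ is
not log-concave for some $n\ge 1$.
\end{theorem}

This applies for instance to the blow-up of $\Pbb^2$ at many points, whose own polynomial
is real-rooted. At the other extreme, a log-concave $X$ with $\rk H^2(X)=1$ has the Betti
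numbers of $\Pbb^d$. Since $P_{X[n]}$ depends only on $P_X$ and $n$, all $X[n]$ are then
log-concave by Theorem~\ref{thm:main}. We do not decide the cases $2\le\rk H^2(X)<b_0$.
\smallskip

In~\S\ref{sec:rec} we derive a recursion for $B_Y$, of the type found
in~\cite{BK1,BK2}. The main step is in~\S\ref{sec:lc}. There we run the recursion on two
independent sets of variables at once, and show that it preserves an explicit semiring with
four generators over a semiring of Schur-positive polynomials. This gives
Theorem~\ref{thm:main}. Only Schur polynomials of bounded width are needed as generators,
and in~\S\ref{sec:ap} we deduce Theorem~\ref{thm:sections} from this fact.
Theorem~\ref{thm:neg} is proved in~\S\ref{sec:neg}.

%%%

\section{Recursion for the Grothendieck classes of $T_{d,n}$ and $X[n]$}\label{sec:rec}

Fix $d\ge1$ and put
\[
\alpha=1+q+\cdots+q^{d-1},\qquad \eta=\alpha-1 .
\]
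Define $F_n(\xi,t,z)\in\Zbb[\xi,t,z]$ by $F_0=1$ and
\begin{equation}\label{eq:F}
F_{n+1}=(\xi+nz)F_n+(1+z)(t+z)\,\frac{\partial F_n}{\partial z}.
\end{equation}

\begin{prop}\label{prop:rec}
Let $X$ be a connected smooth projective variety of dimension $d$ with no odd cohomology.
The closed strata of $X[n]$ and $T_{d,n}$ have no odd cohomology, and
\begin{align*}
B_{X[n]}(q,x)&=F_n(P_X,\,q^d,\,\eta+\alpha x) &&(n\ge1),\\
(1+x)\,B_{T_{d,n}}(q,x)&=F_n(1,\,q^d,\,\eta+\alpha x) &&(n\ge2).
\end{align*}
\end{prop}

For $\xi=1$ and $y=1+z$, \eqref{eq:F} is the deformation introduced in~\cite{BK1}. It was
interpreted in terms of strata in~\cite{BK2}, where recursions are given for $\ocaM_{0,n}$
and for all $X[n]$. Generating functions for the Poincar\'e polynomials go back
to~\cite{FM,Man,CGK}. We include a proof in order to fix the normalization.

\begin{proof}
We recall the stratifications from~\cite{FM,CGK}. A \emph{nest} is a collection $\cN$ of
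subsets of $\{1,\dots,n\}$ of size at least $2$, any two of which are nested or disjoint.
The members of $\cN$ and the $n$ singletons form a forest under inclusion. Let $c(\cN)$ be
the number of its trees, and let $c(S)\ge2$ be the number of children of $S\in\cN$. Then
\begin{equation}\label{eq:count}
c(\cN)+\sum_{S\in\cN}c(S)=n+|\cN| .
\end{equation}
Let $T^\circ_{d,k}$ be the space of $k$ distinct points of $\Abb^d$ modulo translation and
homothety. The open strata of $X[n]$ are indexed by nests. The stratum of $\cN$ has
codimension $|\cN|$, and it is a Zariski locally trivial bundle with fiber
$\prod_{S\in\cN}T^\circ_{d,c(S)}$ over the space of $c(\cN)$ distinct points of $X$. The
open strata of $T_{d,n}$ are these fibers for the nests with $c(\cN)=1$, and they have
codimension $|\cN|-1$.

We apply the virtual Poincar\'e polynomial, normalized so that $\Lbb\mapsto q$. With
$t=q^d$, it sends $T^\circ_{d,k}$ to $\alpha\,(t-2)\cdots(t-k+1)$. So all strata give
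polynomials in $q$. The closed strata are smooth and projective, so they have no odd
cohomology. An open stratum of codimension $k$ lies in $\binom kj$ closed strata of
codimension $j$, so it contributes to $B_Y$ with the factor $(1+x)^k$. Since
$1+\eta+\alpha x=\alpha(1+x)$, both formulas follow once we show that
\begin{equation}\label{eq:nests}
F_n=\sum_{\cN}(1+z)^{|\cN|}\;\xi(\xi-1)\cdots(\xi-c(\cN)+1)
\prod_{S\in\cN}(t-2)\cdots(t-c(S)+1).
\end{equation}
(For $\xi=1$, only the nests with $c(\cN)=1$ survive.)

Both sides of~\eqref{eq:nests} equal $\xi$ for $n=1$. Each forest with $n+1$ leaves arises
exactly once from the forest of a nest $\cN$ on $n$ leaves, by one of three operations:
\begin{itemize}
\item the new leaf forms a new tree, which multiplies the summand by $\xi-c(\cN)$;
\item it becomes a new child of some $S\in\cN$, which multiplies the summand by $t-c(S)$;
\item it and one of the $n+|\cN|$ old vertices become the two children of a new vertex,
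which multiplies the summand by $1+z$.
\end{itemize}
By~\eqref{eq:count}, these factors add up to $\xi+nz+|\cN|(t+z)$. The operator
in~\eqref{eq:F} multiplies $(1+z)^{|\cN|}$ by the same factor.
\end{proof}

For $t=q^d$ and $z=\eta+\alpha x$ we have $1+z=\alpha(1+x)$ and $t+z=\alpha(q+x)$. Write
$\partial=\partial/\partial x$ and $\delta=(1+x)(q+x)\,\partial$, and define
\begin{equation}\label{eq:D}
D_{n,\mu}=\alpha\,(1+q+\mu x)+(n-1)\,\eta+\alpha\,\delta .
\end{equation}
Since $P_{\Pbb^d}=1+q\alpha=(1+q)\alpha-\eta$, Proposition~\ref{prop:rec} gives
\begin{equation}\label{eq:B}
\begin{aligned}
B_{\Pbb^d[1]}&=P_{\Pbb^d}, &\qquad B_{\Pbb^d[n+1]}&=D_{n,n}\,B_{\Pbb^d[n]},\\
B_{T_{d,2}}&=\alpha, &\qquad B_{T_{d,n+1}}&=D_{n,n+1}\,B_{T_{d,n}}.
\end{aligned}
\end{equation}
In the last formula we used $\delta\big((1+x)f\big)=(1+x)(q+x+\delta)f$.

%%%

\section{$T_{d,n}$ and $\Pbb^d[n]$ are log-concave}\label{sec:lc}

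Introduce a second pair of variables $\bar q,\bar x$. A bar will denote the involution of
$\Rbb[q,x,\bar q,\bar x]$ that exchanges the two pairs, and also its effect on operators.
Put
\[
p=q\bar q,\qquad h_i=q^i+q^{i-1}\bar q+\cdots+\bar q^{\,i}.
\]

\begin{defin}
For $m\ge2$, let $\Lambda_m$ be the set of polynomials in $p,h_1,\dots,h_{m-1}$ with
nonnegative real coefficients. Let $\cS_m$ be the set of polynomials in
\[
g_1=x+\bar x,\qquad g_2=q\bar x+\bar qx,\qquad g_3=x\bar x,\qquad g_4=q\bar x^2+\bar qx^2
\]
with coefficients in $\Lambda_m$.
\qede\end{defin}

Both sets are closed under sums and products. The next lemma rests on the standard fact
that the $2\times2$ Toeplitz minors of a polynomial $f$ are the Schur coefficients of
$f(q)f(\bar q)$.

\begin{lemma}\label{lem:schur}
Let $f=\sum_k f_k(x)q^k$. If $f\bar f\in\cS_m$, then $f_if_j-f_{i+1}f_{j-1}$ has
nonnegative coefficients for all $i\ge j$.
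\end{lemma}

\begin{proof}
Setting $\bar x=x$ turns $g_1,\dots,g_4$ into $2x$, $h_1x$, $x^2$, $h_1x^2$. Since
$h_ih_j=\sum_{s=0}^{\min(i,j)}p^sh_{i+j-2s}$, it follows that
\[
f(q,x)f(\bar q,x)=\sum_{i\ge j}c_{ij}(x)\,p^jh_{i-j}
\]
for polynomials $c_{ij}$ with nonnegative coefficients. Multiply by $q-\bar q$, use
$(q-\bar q)p^jh_{i-j}=q^{i+1}\bar q^{\,j}-q^j\bar q^{\,i+1}$, and compare the coefficients
of $q^{i+1}\bar q^{\,j}$. This gives $c_{ij}=f_if_j-f_{i+1}f_{j-1}$.
\end{proof}

We will show that $D_{n,\mu}\overline D_{n,\mu}$ preserves $\cS_m$. The first ingredient
does not involve $d$. For $f\in\Rbb[q,x,\bar q,\bar x]$, let
\[
V_f=\bar f\,\delta+f\,\bar\delta .
\]
The map $f\mapsto V_f$ is additive, and $V_{cf}=c\,V_f$ if $\bar c=c$.

\begin{lemma}\label{lem:ops}
The operators $\delta\bar\delta$, $V_x$, $V_{1+x}$, $V_{q+x}$ and $V_{1+q+x}$ map $\cS_m$
to itself.
\end{lemma}

\begin{proof}
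Consider the derivations $E_i=(\bar\partial g_i)\,\partial+(\partial g_i)\,\bar\partial$,
that is,
\[
E_1=\partial+\bar\partial,\quad E_2=q\partial+\bar q\bar\partial,\quad
E_3=x\partial+\bar x\bar\partial,\quad E_4=2(q\bar x\,\partial+\bar qx\,\bar\partial).
\]
They vanish on $\Lambda_m$, and their values on the generators are
\[
\begin{array}{c|cccc}
 & g_1&g_2&g_3&g_4\\ \hline
E_1& 2 & h_1 & g_1 & 2g_2\\
E_2& h_1 & 2p & g_2 & 2pg_1\\
E_3& g_1 & g_2 & 2g_3 & 2g_4\\
E_4& 2g_2 & 2pg_1 & 2g_4 & 8pg_3
\end{array}
\]
By the Leibniz rule, each $E_i$ preserves $\cS_m$. Next,
\[
\partial\bar\partial(g_if)=g_i\,\partial\bar\partial f+E_if+f\,\partial\bar\partial g_i,
\]
and $\partial\bar\partial g_i\in\{0,1\}$. Induction on the degree of a monomial in the
$g_i$ shows that $\partial\bar\partial$ preserves $\cS_m$ as well. The lemma now follows
from the identities
\begin{align*}
\delta\bar\delta&=(1+g_1+g_3)(p+g_2+g_3)\,\partial\bar\partial,\\
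V_{1+x}&=(1+g_1+g_3)(E_2+E_3),\\
V_{q+x}&=(p+g_2+g_3)(E_1+E_3),\\
V_x&=g_3\,(E_1+E_2+E_3)+\tfrac12E_4,\\
V_{1+q+x}&=(1+h_1+p+g_1+g_2+g_3)\,E_3+pE_1+E_2+\tfrac12E_4 .
\end{align*}
The first three hold because $(1+x)(1+\bar x)=1+g_1+g_3$ and
$(q+x)(\bar q+\bar x)=p+g_2+g_3$. For the last two, write $(1+x)(q+x)=x(1+q+x)+q$.
\end{proof}

The difficulty for $d>1$ is the term $\eta$ in~\eqref{eq:D}, which is not divisible
by~$\alpha$. The second ingredient says that $\eta/\alpha$ can nevertheless be written as a
convex combination of $1$, $q$ and $0$, provided the coefficients are allowed to be
symmetric functions of $q$ and $\bar q$.

\begin{lemma}\label{lem:uvw}
Let $m\ge\max(d,2)$. There are $u,v,w\in\Lambda_m$ such that
\[
\alpha\bar\alpha=u+v+w,\qquad \eta\,\bar\alpha=u+qv .
\]
Moreover $\eta\bar\eta\in\Lambda_m$.
\end{lemma}

\begin{proof}
Take
\[
u=\sum_{j=1}^{d-1}p^jh_{d-1-j},\qquad v=\sum_{i=0}^{d-2}h_i,\qquad w=h_{d-1}.
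\]
The first identity is the decomposition of $\alpha\bar\alpha$ into homogeneous parts. From
$h_i-qh_{i-1}=\bar q^{\,i}$ we get $\bar\alpha=v+w-qv$, so
$\eta\bar\alpha=\alpha\bar\alpha-\bar\alpha=u+qv$. Finally, $\eta=0$ if $d=1$. Otherwise
$\eta=q(1+\cdots+q^{d-2})$, and the first identity for $d-1$ shows that
$\eta\bar\eta\in\Lambda_m$.
\end{proof}

\begin{prop}\label{prop:key}
Let $m\ge\max(d,2)$ and $\mu\ge n\ge1$. Then $D_{n,\mu}\overline D_{n,\mu}$ maps $\cS_m$ to
itself.
\end{prop}

\begin{proof}
Put $A=\alpha\bar\alpha\in\Lambda_m$, $f=1+q+\mu x$ and $L=\alpha f+(n-1)\eta$, so that
$D_{n,\mu}=L+\alpha\delta$. Operators in $(q,x)$ commute with operators in
$(\bar q,\bar x)$, hence
\[
D_{n,\mu}\overline D_{n,\mu}=L\bar L+V_{\bar\alpha L}+A\,\delta\bar\delta .
\]
The last term preserves $\cS_m$ by Lemma~\ref{lem:ops}. So does the middle term, since
Lemma~\ref{lem:uvw} gives
\[
\bar\alpha L=A\,(1+q+x)+(n-1)\big(u\,(1+x)+v\,(q+x)+w\,x\big)+(\mu-n)A\,x .
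\]
The first term is multiplication by
\[
L\bar L=A\,f\bar f+(n-1)\big(u\,(f+\bar f)+v\,(q\bar f+\bar qf)\big)+(n-1)^2\eta\bar\eta .
\]
This lies in $\cS_m$, because
\begin{gather*}
f\bar f=1+h_1+p+\mu(g_1+g_2)+\mu^2g_3,\\
f+\bar f=2+h_1+\mu g_1,\qquad q\bar f+\bar qf=h_1+2p+\mu g_2 .\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operators $D_{n,\mu}$ are $\Rbb[q]$-linear. By~\eqref{eq:B} we can therefore write
$B_Y=\alpha G$ if $Y=T_{d,n}$, and $B_Y=P_{\Pbb^d}\,G$ if $Y=\Pbb^d[n]$, where $G$ is
obtained from $1$ by a sequence of operators as in Proposition~\ref{prop:key}. Since
$(Df)\overline{(Df)}=D\overline D(f\bar f)$ for such an operator $D$ and $f\in\Rbb[q,x]$,
we conclude that
\begin{equation}\label{eq:G}
G\,\overline G\in\cS_m\qquad\text{for all } m\ge\max(d,2).
\end{equation}
By Lemma~\ref{lem:uvw} for $d$ and for $d+1$, both $\alpha\bar\alpha$ and
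$P_{\Pbb^d}\overline{P_{\Pbb^d}}$ lie in $\Lambda_{d+1}$. Thus
$B_Y\overline{B_Y}\in\cS_{d+1}$, and Lemma~\ref{lem:schur} applies. Setting $x=0$ and $i=j$
gives log-concavity.
\end{proof}

\begin{remark}
For $Y=\ocaM_{0,n}$ and $Y=T_{2,n}$ the proof gives $B_Y\overline{B_Y}\in\cS_2$. So
$B_Y(q,x)B_Y(\bar q,x)$ is a polynomial in $x$, $p$, $h_1$ with nonnegative coefficients.
In $p^{k-s}h_1^{2s}$, the coefficient of $q^{k+1}\bar q^{\,k-1}$ is $\frac s{s+1}$ times
that of $q^k\bar q^{\,k}$, and $s\le k$. Hence in these cases even
$k\,B_k^2-(k+1)\,B_{k-1}B_{k+1}$ has nonnegative coefficients.
\qede\end{remark}

%%%

\section{The coefficients along an arithmetic progression}\label{sec:ap}

Fix $m\ge2$. For $P=\sum c_kq^k\in\Rbb[q]$ and $k\in\Zbb$, put
\[
P\sect k(t)=\sum_{j\in\Zbb}c_{k+mj}\,t^j,\qquad\text{so that}\quad
P\sect{k-m}=t\,P\sect k .
\]
For real $t<0$, let $R_t=\Rbb[q]/(q^m-t)$. The element $q$ is invertible in $R_t$. If $J$
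is any set of $m$ consecutive integers, then $\{q^k\}_{k\in J}$ is a basis of $R_t$, and
\begin{equation}\label{eq:window}
P=\sum_{k\in J}P\sect k(t)\,q^k\qquad\text{in }R_t .
\end{equation}

Let $q$ and $\bar q$ act on the first and second factor of $R_t\otimes R_t$. Then symmetric
polynomials in $q,\bar q$ act on $\bigwedge^2R_t$, and
$P\bar P\,(f\wedge g)=Pf\wedge Pg$. Let $C_t\subset\bigwedge^2R_t$ be the convex cone
spanned by the $q^j\wedge q^k$ with $0<k-j<m$. For such $j,k$, the identity
\[
q^j\wedge q^k=|t|\;q^{k-m}\wedge q^j
\]
shows that all pairs of consecutive elements of $(j+m\Zbb)\cup(k+m\Zbb)$ span the same ray.
One of these pairs lies in $J$. Hence, for every $J$, the cone $C_t$ is the nonnegative
orthant for the basis $\{q^j\wedge q^k: j,k\in J,\ j<k\}$.

\begin{defin}
A polynomial $P\in\Rbb[q]$ is \emph{$m$-admissible} if
\begin{itemize}
\item[(i)] $P$ has no zero in the closed sector
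$\{\rho e^{i\theta}:\rho\ge0,\ |\theta|\le\pi/m\}$;
\item[(ii)] $P\bar P$ maps $C_t$ to itself for every $t<0$.\qede
\end{itemize}
\end{defin}

A product of $m$-admissible polynomials is $m$-admissible.

\begin{lemma}\label{lem:adm}
If $P(0)\ne0$ and $P\bar P\in\Lambda_m$, then $P$ is $m$-admissible.
\end{lemma}

\begin{proof}
Let $q=\rho e^{i\theta}$ lie in the sector, and let $\bar q$ be its complex conjugate. Then
$p=\rho^2$ and $h_l=\rho^l\sin((l+1)\theta)/\sin\theta$ are nonnegative for $l<m$.
Therefore $|P(q)|^2$ is at least the constant term $P(0)^2$ of $P\bar P$. This proves~(i).

For~(ii), note that $p$ preserves $C_t$. It remains to check that $h_l$ does so for $l<m$.
(This is the quantum Pieri rule for the Grassmannian $\mathrm{Gr}(2,m)$, cf.~\cite{Pos}.)
Let $0<g=k-j<m$. Then
\[
h_l\,(q^j\wedge q^k)=\sum_{s=0}^l q^{j+s}\wedge q^{k+l-s}
=\omega_{g-l}+\omega_{g-l+2}+\cdots+\omega_{g+l},
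\]
where $\omega_\gamma=q^a\wedge q^b$ with $a+b=j+k+l$ and $b-a=\gamma$. We have
$\omega_{-\gamma}=-\omega_\gamma$, and $q^a\wedge q^b=q^{a+m}\wedge q^{b-m}$ gives
$\omega_{2m-\gamma}=-\omega_\gamma$. So the terms with $\gamma\in\{0,m\}$ vanish, those
with $\gamma<0$ cancel those with $0<\gamma\le l-g$, and those with $\gamma>m$ cancel those
with $2m-g-l\le\gamma<m$. The last two ranges of partners are disjoint because $l<m$. All
remaining terms have $0<\gamma<m$, so they lie in $C_t$.
\end{proof}

As in~\cite{BK1}, we will find real zeros by following the zero of an auxiliary function
as $t$ varies, and then comparing their number with the degree. Here the auxiliary variable
is the index~$k$.

\begin{prop}\label{prop:sections}
Let $P=\sum_{k=0}^Nc_kq^k$ be $m$-admissible, with $N\ge m$ and all $c_k>0$. Then there are
real numbers $0>t_0\ge\cdots\ge t_{N-m}$ such that, for $0\le r<m$, the zeros of
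$P\sect r$, with multiplicity, are the $t_k$ with $k\equiv r\pmod m$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$, and let $Q=(1+\varepsilon q)^{2m}P$. It has degree $M=N+2m$, it has
positive coefficients, and it satisfies~(i). For $t<0$ put $\zeta=|t|^{1/m}e^{i\pi/m}$, so
that $q\mapsto\zeta$ defines a homomorphism $R_t\to\Cbb$.
\smallskip

\emph{Step 1.} We claim that
\begin{equation}\label{eq:turan}
Q\sect k(t)^2>Q\sect{k-1}(t)\,Q\sect{k+1}(t)\qquad\text{for all }k\in\Zbb,\ t<0 .
\end{equation}
Order $\bigwedge^2R_t$ by the cone $C_t$. The element $\omega=P\wedge qP$ lies in $C_t$
by~(ii). It is nonzero, since $P(\zeta)$ and $\zeta P(\zeta)$ are linearly independent
over $\Rbb$ by~(i). So $\omega\ge c\,q^a\wedge q^b$ for some $c>0$ and $0<b-a<m$. The
operators $p$ and $h_1$ preserve the order, and $h_1(q^j\wedge q^b)\ge q^{j+1}\wedge q^b$
for $a\le j<b$. Hence
\[
p^sh_1^{b-a-1}\omega\ge c\,q^{b+s-1}\wedge q^{b+s}\qquad(0\le s<m).
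\]
Each left-hand side occurs with a positive coefficient in
\[
Q\wedge qQ=(1+\varepsilon h_1+\varepsilon^2p)^{2m}\,\omega .
\]
By~\eqref{eq:window}, with $k,k+1\in J$, the coordinate of $Q\wedge qQ$ along
$q^k\wedge q^{k+1}$ is the difference of the two sides of~\eqref{eq:turan}. So this
difference is positive for $m$ consecutive values of $k$. Replacing $k$ by $k-m$ multiplies
it by $t^2$, and the claim follows.
\smallskip

\emph{Step 2.} Let $\phi(s,t)$, $s\in\Rbb$, be the piecewise linear interpolation of
$k\mapsto Q\sect k(t)$. It satisfies $\phi(s-m,t)=t\,\phi(s,t)$. By~\eqref{eq:turan}, a
vanishing term of the sequence has nonzero neighbors of opposite signs. So if
$\phi(s_0,t')=0$, then on a fixed neighborhood of $s_0$ the function $\phi(\cdot,t)$ is
strictly monotone and changes sign, for all $t$ near $t'$. It follows that the zeros of
$\phi(\cdot,t)$ in the circle $\Rbb/m\Zbb$ vary continuously with $t$, and that their
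number is constant.

For $t$ near $0$, the numbers $Q\sect0(t),\dots,Q\sect{m-1}(t)$ are positive. There is then
exactly one zero modulo $m$, represented by a point of $(-1,0)$. Hence there is a
continuous function $\kappa:(-\infty,0)\to\Rbb$, with $\kappa(t)\in(-1,0)$ for $t$ near
$0$, such that
\[
\phi(\kappa(t),t)=0,\qquad \phi(s,t)>0\quad\text{for }\kappa(t)<s<\kappa(t)+m .
\]
For $t\ll0$ we have $Q\sect k(t)>0$ for $M-m<k\le M$. So there is an integer $\nu$ such
that
\begin{equation}\label{eq:nu}
\kappa(t)-2m\nu\in(M-m,\,M-m+1)\qquad\text{for }t\ll0 .
\end{equation}

\emph{Step 3.} We show that $\nu=0$. By~\eqref{eq:window},
\[
Q(\zeta)=\sum_{\kappa(t)<k<\kappa(t)+m}Q\sect k(t)\,\zeta^k ,
\]
a nonempty sum with positive coefficients. Thus $Q(\zeta)$ has an argument $\theta(t)$ with
\[
\kappa(t)<\frac m\pi\,\theta(t)<\kappa(t)+m .
\]
The function $\theta$ is continuous, and it tends to $0$ as $t\to0$ because $Q(0)>0$. Since
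$Q$ has no zeros in the sector and is positive on the positive real axis, the argument
principle gives $\theta(t)\to M\pi/m$ as $t\to-\infty$. With~\eqref{eq:nu}, this yields
$M-m+2m\nu\le M\le M+1+2m\nu$, so $\nu=0$.
\smallskip

\emph{Step 4.} It follows that $\kappa$ takes each of the values $k=0,1,\dots,M-m$. Let
$t_k(\varepsilon)$ be the largest $t$ with $\kappa(t)=k$. By the intermediate value
theorem, these numbers decrease strictly with $k$. For $0\le r<m$, the polynomial
$Q\sect r$ vanishes at $t_k(\varepsilon)$ whenever $k\equiv r \pmod m$. The number of such
$k$ is $\lfloor(M-r)/m\rfloor=\deg Q\sect r$, so these are all its zeros.

Finally let $\varepsilon\to0$. Then $Q\sect r\to P\sect r$ coefficientwise. By Hurwitz's
theorem, the $\deg P\sect r$ zeros of $Q\sect r$ of smallest modulus converge to the zeros
of $P\sect r$. These are the $t_k(\varepsilon)$ with $k\le N-m$ and $k\equiv r\pmod m$.
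Their limits are nonzero since $c_r>0$, and they are ordered as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
The case $m=d=1$ is \cite[Theorems~1.1 and~5.1]{BK1}, so let $m\ge\max(d,2)$. The
coefficients of $P_Y$ are positive since $Y$ is projective. By
Proposition~\ref{prop:sections}, it suffices to show that $P_Y$ is $m$-admissible.

Setting $x=\bar x=0$ in~\eqref{eq:G} and applying Lemma~\ref{lem:adm}, we see that $G(q,0)$
is $m$-admissible. By Lemmas~\ref{lem:uvw} and~\ref{lem:adm}, so is $\alpha$, and so is
$P_{\Pbb^d}$ if $m>d$. It remains to consider $P_{\Pbb^d}$ for $m=d\ge2$. Its zeros satisfy
$|\arg q|\ge2\pi/(d+1)>\pi/d$, which gives~(i). In $R_t$ we have $q\alpha=\alpha-1+t$, and
therefore
\[
P_{\Pbb^d}=\alpha+t=\frac{\alpha\cdot(1+|t|\,q)}{1+|t|}.
\]
Both $\alpha\bar\alpha$ and $(1+|t|q)(1+|t|\bar q)$ lie in $\Lambda_m$, so they preserve
$C_t$. This gives~(ii).
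\end{proof}

%%%

\section{Proof of Theorem~\ref{thm:neg}}\label{sec:neg}

The classes pulled back from $X^n$ compete with the classes that involve one boundary
divisor. We will choose $n$ and $\rho>0$ so that they produce two separate peaks in the
sequence $a_k(X[n])\rho^k$.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $b=\rk H^2(X)$ be large; in particular $d=\dim X\ge2$. All constants below are
absolute. Since $X[1]=X$, we may assume that $X$ is log-concave, so that $a_k(X)\le b^k$.
Put
\[
\rho=\frac1{2b},\qquad \xi=P_X(\rho)\in[\tfrac32,2],\qquad
\lambda=1+\frac1\xi\in[\tfrac32,\tfrac53].
\]
Let $n$ be the least integer with $\rho\lambda^n\ge1$. Then $\rho\lambda^n<2$, and $n$ has
the order of magnitude of $\log b$. Put $t=\rho^d\le\rho^2$ and $z=\eta(\rho)\le2\rho$. For
large $b$ we have $n^2t\le\rho$ and $(1+t)^n\le2$.

We first show that
\begin{equation}\label{eq:upper}
P_{X[n]}(\rho)=F_n(\xi,t,z)\le K\xi^n
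\end{equation}
for a constant $K$. The operator in~\eqref{eq:F} that takes $F_i$ to $F_{i+1}$ acts on
powers of the third variable by
\[
z^j\longmapsto(i+j)\,z^{j+1}+\big(\xi+j(1+t)\big)z^j+jt\,z^{j-1}.
\]
So $F_n$ is a sum over paths of $n$ steps on the nonnegative integers, starting at $0$.
Up, level and down steps have the weights just displayed, and a path ending at height $j$
has the further weight $z^j$. We group the paths by their number $r$ of up steps. A level
step of such a path has weight at most $(1+t)(\xi+r)$.

The path with $r=0$ contributes $\xi^n$. Let $r=1$, with the up step preceded by $i$ level
steps. Either the path ends at height $1$, or it has one down step, of weight $t$, in one
of at most $n$ positions. So these paths contribute at most
\[
(z+nt)\sum_{i=0}^{n-1} i\,\xi^i\big((1+t)(\xi+1)\big)^{n-1-i}
\le 6\rho\,(\xi+1)^n\sum_{i\ge0}i\lambda^{-i}\le72\,\xi^n .
\]

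Now let $r\ge2$. There are at most $n^{r+s}$ paths with $r$ up steps and $s\le r$ down
steps. An up step weighs at most $2n$, and a down step at most $nt$. Summing over $s$, the
contribution is at most
\[
(2n^2)^r(z+n^2t)^r\,(1+t)^n(\xi+r)^n\le2\xi^n(6n^2\rho)^r\,(1+r/\xi)^n .
\]
By Bernoulli's inequality, $1+r/\xi\le(1+2/\xi)^{r/2}$. Moreover
\[
1+\frac2\xi=\lambda^2\Big(1-\frac1{(\xi+1)^2}\Big)\le\frac89\,\lambda^2 .
\]
So the contribution is at most $2\xi^n\big(12n^2(8/9)^{n/2}\big)^r$. For large $n$, the sum
of these terms over $r\ge2$ is at most $\xi^n$. This proves~\eqref{eq:upper}.

Next we bound the coefficients of $P_{X[n]}(q)=F_n(P_X,q^d,\eta)$ from below. Every path
contributes a polynomial in $q$ with nonnegative coefficients. Consider the path with only
level steps, and the path whose second step is up and whose other steps are level. Since
$d\ge2$, the polynomial $\eta$ contains the term $q$. So these two paths give the
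coefficientwise inequalities
\begin{equation}\label{eq:lower}
P_{X[n]}\ge P_X^{\,n},\qquad P_{X[n]}\ge q\,(P_X+1)^{n-2}.
\end{equation}

Let $\beta_k=a_k(X[n])\,\rho^k/\xi^n$, so that $\sum_k\beta_k\le K$ by~\eqref{eq:upper}.
Let $S$ be a sum of $n$ independent random variables, each with generating function
$P_X(\rho q)/\xi$. Let $S'-1$ be a sum of $n-2$ independent random variables, each with
generating function $(P_X(\rho q)+1)/(\xi+1)$. Since
$\rho(\xi+1)^{n-2}/\xi^n=\rho\lambda^n/(\xi+1)^2\ge1/9$, \eqref{eq:lower} gives
\[
\beta_k\ge\Pr(S=k),\qquad \beta_k\ge\tfrac19\Pr(S'=k).
\]
The summands of $S$ and $S'$ have variance at most $\sum_kk^22^{-k}=6$. Their means are
$\sigma/\xi$ and $\sigma/(\xi+1)$, where $\sigma=\rho P_X'(\rho)\ge\frac12$. Hence the mean
of $S$ exceeds that of $S'$ by at least $n/12-1$. By Chebyshev's inequality, each of $S$
and $S'$ lies within $5\sqrt n$ of its mean with probability greater than $\frac12$. So
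there are a constant $c>0$ and integers $k,k'$ with
\[
k-k'\ge\frac n{12}-1-10\sqrt n,\qquad \beta_k\ge\frac c{\sqrt n},\qquad
\beta_{k'}\ge\frac c{\sqrt n}.
\]

Suppose that $X[n]$ is log-concave. Then so is the positive sequence
$\beta_0,\dots,\beta_{dn}$, and all its terms between $k'$ and $k$ are at least
$c/\sqrt n$. Therefore
\[
K\ge\frac c{\sqrt n}\Big(\frac n{12}-1-10\sqrt n\Big).
\]
This is false for large $n$, hence for all $b$ beyond an absolute constant $b_0$.
\end{proof}

%%%

\end{document}
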